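\documentclass[abstract]{scrartcl}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{enumerate}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\bd}{\bar{\mathrm{d}}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tint}{{\textstyle\int}}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\ev}{ev}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
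\newtheorem*{remark}{Remark}

\title{On the Classification of Lagrangian \\ Structures of Integrable Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve the inverse problem of pluri-Lagrangian (or Lagrangian multiform) theory for evolutionary hierarchies with any number of fields and space variables. Up to trivial terms, the Lagrangian $d$-forms of a hierarchy are classified by the cohomology of its flows with values in symplectic operators. In $n$ space dimensions, the $(n+1)$-forms correspond bijectively to the local symplectic operators preserved by all flows. We also prove that every Lagrangian with commuting variational symmetries extends to a pluri-Lagrangian structure. For the potential Korteweg-de Vries hierarchy, the space of Lagrangian $d$-forms modulo trivial ones has dimension $0$ for $d=1$, dimension $2$ for $d=2$, and infinite dimension for $d\geq3$.
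\end{abstract}

\section{Introduction}

A pluri-Lagrangian structure is a $d$-form on a multi-time $\R^N$, $d<N$, whose action is required to be critical on all $d$-dimensional surfaces at once. The idea goes back to Lobb and Nijhoff \cite{LN}. Suris and Vermeeren \cite{SV} derived the multi-time Euler-Lagrange equations for two-forms of arbitrary order, constructed a two-form for the potential Korteweg-de Vries (PKdV) hierarchy, and suggested that integrability be defined by the existence of such a structure. Their work has since been extended in two directions.
\begin{itemize}
\item Firstly, Lagrangian forms have been built from \emph{variational symmetries}. Petrera and Vermeeren \cite{PV} did this for $(1+1)$-dimensional hierarchies with Lagrangians of the form $p\,u_{t_i}-h_i$, and recorded the conjecture that hierarchies in $d>2$ dimensions are described by $d$-forms. Sleigh, Nijhoff and Caudrelier \cite{SNC} treated one symmetry in any dimension, and several commuting symmetries when all data are autonomous and polynomial. They left the remaining cases open.

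\item Secondly, the link with \emph{Hamiltonian theory} has been developed. Vermeeren \cite{V} obtained Hamiltonian structures from two-forms and related closedness to involutivity. Vergallo and Vermeeren \cite{VV} associated a pair of two-forms to a bi-Hamiltonian hierarchy, and so found a second two-form for PKdV.
\end{itemize}
These results do not tell us exactly which hierarchies have a pluri-Lagrangian structure, or how many they have. This \emph{inverse problem} is the subject of the present paper. Our approach to it has several precursors:
\begin{itemize}
\item \emph{Presymplectic structures.} For ordinary Lagrangians ($d=N$), the inverse problem is known to be tied to the cohomology of the variational bicomplex on solutions. See Vinogradov \cite{Vin}, Fels and Yasar \cite{FY}, and especially Druzhkov's theory of internal Lagrangians \cite{Dr}, of which Theorem \ref{thm-regular} is a counterpart for $d<N$.

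\item \emph{Symplectic multiforms.} Caudrelier and Stoppato \cite{CS} attached a closed vertical two-form to a Lagrangian multiform. We show that its cohomology class is a complete invariant and that every class occurs.

\item \emph{Horizontal cohomology.} Yanagida \cite{Y} computed, in certain weights, the cohomology of horizontal forms on solutions of the modified KdV hierarchy. Restriction to solutions forgets the variational principle, so this is a different problem, but we use the same Koszul filtration in Section \ref{sect-higher}.
\end{itemize}

The paper has three goals. The first is to classify, in every degree $d<N$, the Lagrangian forms of an arbitrary evolutionary hierarchy (Theorem \ref{thm-main}). The second is to extend an arbitrary Lagrangian along commuting variational symmetries, with no restriction on dimension, polynomiality or explicit dependence on the coordinates (Theorem \ref{thm-sym}). The third is to show that the two known two-forms of PKdV are essentially the only ones, and to find the dimension in all other degrees (Theorem \ref{thm-kdv}). Finally we discuss closedness, which in general turns out to be stronger than involutivity of the Hamiltonians.

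\section{Pluri-Lagrangian systems}\label{sect-pluri}

\subsection{Definition}

We consider fields $u=(u^1,\dots,u^m):\R^N\to\R^m$, and write $u^\alpha_I$ for their partial derivatives and $\D_i$ for the total derivatives. In the \emph{autonomous} setting, $\cA$ is the algebra of smooth functions of finitely many $u_I^\alpha$. In the \emph{non-autonomous} setting these functions may also depend on $t_1,\dots,t_N$. Sections \ref{sect-pluri} and \ref{sect-sym} apply to both. Let $\cC\subset\cA$ consist of the functions that do not depend on $u$, let $\cV=\bigoplus\cA\,\delta u_I^\alpha$ be the space of vertical one-forms, and let $\delta:\cA\to\cV$ be the vertical derivative.

By a \emph{module} we mean a vector space $M$ with commuting operators $\D_1,\dots,\D_N$. We write $\Omega^q(M)$ for the $q$-forms in $\d t_1,\dots,\d t_N$ with coefficients in $M$, and $H^q(M)$ for the cohomology of $\d=\sum_i\d t_i\wedge\D_i$. We let $\delta$ act on coefficients, so that it commutes with $\d$. Two standard facts about $H^q$ are recalled in Appendix \ref{appendix}.

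\begin{defi}
Let $1\le d<N$ and $\cL\in\Omega^d(\cA)$. A field is \emph{critical} for $\cL$ if, for every compact oriented $d$-dimensional surface $S$, the action $\int_S\cL$ is stationary under variations that vanish near $\partial S$.
\end{defi}

\begin{prop}[\cite{SV,SNC}]\label{prop-EL}
A field is critical if and only if all coefficients of $\delta\d\cL$ vanish on it.
\end{prop}
\begin{proof}
If $u$ is critical, take $S=\partial B$ for a small $(d+1)$-ball $B$. By Stokes' theorem the variation of $\int_B\d\cL$ vanishes. Both the ball and the variation are arbitrary, so $\delta\d\cL=0$ on $u$. Conversely, suppose that $\delta\cL$ is closed when its coefficients are evaluated on $u$. By Lemma \ref{lemma-koszul} with $M=C^\infty(\R^N)$ it is exact, so the variation of $\int_S\cL$ is an integral over $\partial S$, which vanishes.
\end{proof}

We therefore call $\delta\d\cL=0$ the \emph{multi-time Euler-Lagrange equations}.

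\subsection{Regular systems and trivial structures}

We identify a system of PDEs with the differential ideal $\cI\subset\cA$ that it generates. The system is \emph{regular} if the $u_I^\alpha$ can be replaced by new global coordinates $y_a,z_b$, ranging over $\R$, such that $\cI$ is generated by the $z_b$. Each new coordinate should depend on finitely many old ones, and conversely.

The main example is an \emph{evolutionary hierarchy}. Fix $1\le n<N$, call $x=(t_1,\dots,t_n)$ the space variables, and put $\d x=\d t_1\wedge\dots\wedge\d t_n$. Let $\cB\subset\cA$ consist of the functions that involve only $x$-derivatives of $u$. Consider equations
\begin{equation}\label{hierarchy}
\Delta_i:=u_{t_i}-Q_i=0,\qquad Q_i\in\cB^m,\qquad i=n+1,\dots,N,
\end{equation}
and the derivations $\partial_i=\partial/\partial t_i+\sum(\D_IQ_i^\alpha)\,\partial/\partial u_I^\alpha$ of $\cB$. For $i\le n$ put $\partial_i=\D_i$. We call \eqref{hierarchy} a hierarchy if the $\partial_i$ commute. In that case $\cA/\cI=\cB$, and the system is regular: the $y_a$ are the $x$-derivatives of $u$, and the $z_b$ are the differences $u_I^\alpha-\partial_Iu^\alpha$ for the remaining $I$.

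\begin{defi}
A form $\cL\in\Omega^d(\cA)$ is a \emph{Lagrangian $d$-form} for $\cI$ if its multi-time Euler-Lagrange equations are consequences of the system, that is, if $\delta\d\cL\in\Omega^{d+1}(\cI\cV)$. It is \emph{trivial} if it lies in $\d\Omega^{d-1}(\cA)+\Omega^d(\cC+\cI^2)$. The space of Lagrangian $d$-forms modulo trivial ones is denoted by $\Lag^d$.
\end{defi}

A trivial form is thus the sum of an exact form, a field-independent form, and a form with a double zero on solutions. One might wish to require that the multi-time Euler-Lagrange equations be \emph{equivalent} to the hierarchy. The next proposition, which extends a remark in \cite[Section 5.1]{SV}, shows that this can be arranged in every class, including the zero class.

\begin{prop}\label{prop-force}
Let $1\le d<N$, $\cL\in\Omega^d(\cA)$, and
\[
T=\sum_{i,\alpha}\Delta_i^\alpha\,\big(\D_1^k\Delta_i^\alpha\big)\,\nu,\qquad \nu=\d t_{N-d+1}\wedge\dots\wedge\d t_N .
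\]
If $k$ is large enough, then Equations \eqref{hierarchy} are among the multi-time Euler-Lagrange equations of $\cL+T$.
\end{prop}
\begin{proof}
Note that $\nu$ does not contain $\d t_1$. For large $k$, the variable $\D_1^{k+1}u^\alpha_{t_i}$ does not occur in $\d\cL$. In the coefficient of $\d t_1\wedge\nu$ in $\d T$ it occurs only in the term $\Delta_i^\alpha\D_1^{k+1}\Delta_i^\alpha$, because the $Q_j$ contain no time derivatives. The derivative of that coefficient with respect to this variable is $\Delta_i^\alpha$.
\end{proof}

\subsection{Classification for regular systems}

Let $\cI$ be regular. Write $\bar\cA=\cA/\cI$ for the functions of the $y_a$, and $\bar\cV^p$ for the vertical $p$-forms in the $y_a$, obtained by setting $z_b=0$ and $\delta z_b=0$. These are modules, and so is
\[
\cZ=\bar\cV^1/\delta\bar\cA .
\]
By the Poincar\'e lemma, $\delta$ identifies $\cZ$ with the closed vertical two-forms on solutions.

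\begin{thm}\label{thm-regular}
Let $\cI$ be regular and $1\le d<N$. A form $\cL$ is Lagrangian if and only if $\d\cL\in\Omega^{d+1}(\cC+\cI^2)$, and
\[
\Lag^d\cong H^{d-1}(\cZ).
\]
The class of $\cL$ corresponds to the image of any $\Theta\in\Omega^{d-1}(\cV)$ such that
\begin{equation}\label{Theta}
\delta\cL\equiv\d\Theta \pmod{\cI\cV}.
\end{equation}
\end{thm}
\begin{proof}
We claim that the sequence of modules
\begin{equation}\label{ses}
0\longrightarrow\cA/(\cC+\cI^2)\xrightarrow{\ \delta\ }\cV/\cI\cV\longrightarrow\cZ\longrightarrow0
\end{equation}
is exact. By Taylor's formula, any $f\in\cA$ equals $f_0(y)+\sum f_b(y)z_b$ modulo $\cI^2$, and then
\[
\delta f\equiv\delta f_0+\sum f_b(y)\,\delta z_b\pmod{\cI\cV}.
\]
This vanishes precisely when $f\in\cC+\cI^2$. An arbitrary element of $\cV/\cI\cV$ is uniquely of the form $\alpha+\sum f_b(y)\,\delta z_b$ with $\alpha\in\bar\cV^1$. It maps to zero in $\cZ$ precisely when $\alpha=\delta f_0$ for some $f_0$, that is, when it is in the image of $\delta$. This proves the claim.

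Exactness on the left gives the first statement and shows that $\Lag^d=H^d\big(\cA/(\cC+\cI^2)\big)$. Since $d<N$, Lemma \ref{lemma-koszul} with $M=\bar\cA$ shows that $\cV/\cI\cV$ has no cohomology in degrees $d-1$ and $d$. Hence the connecting map $H^{d-1}(\cZ)\to\Lag^d$ of \eqref{ses} is an isomorphism. Equation \eqref{Theta} is the definition of this map.
\end{proof}

\subsection{Classification for evolutionary hierarchies}

We write $\E$ for the variational derivative in the space variables, $\ell_p$ for the linearization of $p\in\cB^m$, and $\ell_i$ for $\ell_{Q_i}$. A star denotes the formal adjoint, and $\sim$ denotes equality modulo total $x$-derivatives.

A \emph{symplectic operator} is a differential operator of the form $J=\ell_p-\ell_p^*$ with $p\in\cB^m$. We do not require it to be nondegenerate. By the Helmholtz criterion \cite[Section 5.4]{Olver}, $\ell_p=\ell_p^*$ if and only if $p\in\E(\cB)$. So the space of symplectic operators is
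\[
\cS\cong\cB^m/\E(\cB).
\]
The flows act on $\cS$ by the Lie derivative
\begin{equation}\label{lie}
p\mapsto\partial_ip+\ell_i^*p,\qquad J\mapsto\partial_i(J)+\ell_i^*J+J\ell_i .
\end{equation}
We have $\partial_ip+\ell_i^*p=\partial p/\partial t_i+JQ_i+\E(p\cdot Q_i)$. Hence $J$ is \emph{invariant}, meaning annihilated by all these operators, if and only if there are $h_i\in\cB$ with
\begin{equation}\label{ham}
JQ_i+\frac{\partial p}{\partial t_i}=-\E(h_i),\qquad i=n+1,\dots,N.
\end{equation}
In the autonomous setting this says that all flows are Hamiltonian with respect to $J$. Let $H_t^q(\cS)$ be the cohomology of the complex of forms in $\d t_{n+1},\dots,\d t_N$ defined by \eqref{lie}.

\begin{thm}\label{thm-main}
Consider an evolutionary hierarchy \eqref{hierarchy} with $n$ space variables.
\begin{enumerate}[\rm(a)]
\item We have $\Lag^d=0$ for $1\le d\le n$, and $\Lag^d\cong H_t^{d-n-1}(\cS)$ for $n<d<N$. Every class contains a form whose multi-time Euler-Lagrange equations are equivalent to \eqref{hierarchy}.
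\item If $N\geq n+2$, then $\Lag^{n+1}$ is isomorphic to the space of invariant symplectic operators. In particular, a nontrivial Lagrangian $(n+1)$-form exists if and only if the flows preserve a nonzero symplectic operator.
\item Let $N\geq n+2$, and let $p$ and $h_i$ satisfy \eqref{ham}. Then the class of $J=\ell_p-\ell_p^*$ contains a form as in {\rm(a)} whose coefficient of $\d t_i\wedge\d x$ is
\[
L_i=p\cdot u_{t_i}-h_i\qquad\text{for all } i>n.
\]
Conversely, if one coefficient $L_i$ of a Lagrangian $(n+1)$-form has this shape for some $p\in\cB^m$ and $h_i\in\cB$, then the form belongs to the class of $\ell_p-\ell_p^*$.
\end{enumerate}
\end{thm}

\begin{remark}
For autonomous hierarchies with $n=1$, forms with the coefficients in (c) were constructed in \cite{PV}. The necessity of the condition in (b), the uniqueness, and the classification in the other degrees appear to be new even in that case.
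\end{remark}

We need two lemmas. For a hierarchy, $\bar\cV^1$ is the space $\cW=\bigoplus\cB\,\delta u_I^\alpha$, where $I$ runs over the spatial multi-indices. We write $\bd=\sum_i\d t_i\wedge\partial_i$ for the differential of $\Omega(\cB)$ and $\Omega(\cW)$, to distinguish it from that of $\Omega(\cA)$ and $\Omega(\cV)$. We write $H_x^q$ for cohomology with respect to $\d_x=\sum_{i\le n}\d t_i\wedge\D_i$.

\begin{lemma}\label{lemma-space}
For $q<n$ we have $H_x^q(\cB/\cC)=H_x^q(\cZ)=0$. The map $\E$ is injective on $H_x^n(\cB/\cC)$, and $H_x^n(\cZ)=\cS$, with the flows acting by \eqref{lie}.
\end{lemma}
\begin{proof}
The map
\[
\sum f_I\cdot\delta u_I\mapsto\int_0^1\sum f_I[su]\cdot u_I\,\d s
\]
commutes with $\D_1,\dots,\D_n$ and sends $\delta f$ to $f-f[0]$. So it splits the exact sequence $0\to\cB/\cC\to\cW\to\cZ\to0$, compatibly with $\d_x$. By Lemma \ref{lemma-koszul}, $H_x^q(\cW)=0$ for $q<n$ and $H_x^n(\cW)=\cB^m$. It remains to note that $\delta f\sim\E(f)\cdot\delta u$ and $\partial_i(p\cdot\delta u)\sim(\partial_ip+\ell_i^*p)\cdot\delta u$.
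\end{proof}

\begin{lemma}\label{lemma-lift}
Let $\theta\in\Omega^{d-1}(\cW)$ and $H\in\Omega^d(\cB)$. Denote by $\iota_i$ the substitution $\delta u_I\mapsto\D_I\Delta_i$, and put
\begin{equation}\label{lift}
\cL=H+\sum_{i>n}\d t_i\wedge\iota_i\theta .
\end{equation}
Then $\delta\cL-\d\theta\equiv\delta H-\bd\theta$ modulo $\cI\cV$.
\end{lemma}
\begin{proof}
For $i>n$ and $f\in\cB^m$ we have $\D_if\equiv\partial_if$ modulo $\cI$. Therefore, modulo $\cI\cV$,
\[
\D_i(f\cdot\delta u_I)-\partial_i(f\cdot\delta u_I)\equiv f\cdot\delta(\D_I\Delta_i)\equiv\delta(f\cdot\D_I\Delta_i).
\]
Hence $\d\theta-\bd\theta\equiv\delta(\cL-H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Lemmas \ref{lemma-space} and \ref{lemma-double} give $H^{d-1}(\cZ)\cong H_t^{d-n-1}(\cS)$, where groups of negative degree are zero. With Theorem \ref{thm-regular} and Proposition \ref{prop-force} this proves (a). Part (b) is the case $d=n+1$.

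We turn to (c). By Lemma \ref{lemma-double}, the class of $J$ is represented by the image in $\Omega^n(\cZ)$ of some $\theta\in\Omega^n(\cW)$ whose coefficient of $\d x$ is $p\cdot\delta u$. This image is closed, so $\bd\theta=\delta H$ for some $H\in\Omega^{n+1}(\cB)$. By Lemma \ref{lemma-lift}, the form \eqref{lift} satisfies \eqref{Theta} with $\Theta=\theta$. So it is Lagrangian and belongs to the class of $J$.

Its coefficient of $\d t_i\wedge\d x$ is $H_i+p\cdot(u_{t_i}-Q_i)$, where $H_i$ is the corresponding coefficient of $H$. From $\bd\theta=\delta H$ and \eqref{ham} we find
\[
\E(H_i)=\partial_ip+\ell_i^*p=\E(p\cdot Q_i-h_i).
\]
By Lemma \ref{lemma-space}, $H_i$ differs from $p\cdot Q_i-h_i$ by an element of $\cC$ and a spatial divergence. We remove the difference by subtracting a field-independent form and forms $\d(\d t_i\wedge\beta_i)$, with $\beta_i$ a spatial $(n-1)$-form. Finally we add the term $T$ of Proposition \ref{prop-force}, which does not affect the coefficients $L_i$.

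For the converse, let $\Theta$ satisfy \eqref{Theta} and let $\Theta_0$ be its coefficient of $\d x$. We compute in $\cV/\cI\cV$ modulo total $x$-derivatives. By Lemma \ref{lemma-koszul}, each element of this quotient is uniquely a sum $\sum f_I\cdot\delta u_I$ over purely temporal multi-indices. Equation \eqref{Theta} gives $\delta L_i\sim\D_i\Theta_0$, while the shape of $L_i$ gives $\delta L_i\sim\D_i(p\cdot\delta u)+f\cdot\delta u$ for some $f$. So $\D_i(\Theta_0-p\cdot\delta u)$ contains no time derivatives of $\delta u$. But $\D_i$ raises the order of every nonzero element by one. Hence $\Theta_0\sim p\cdot\delta u$, and the class of the form is $\ell_p-\ell_p^*$.
\end{proof}

\section{Pluri-Lagrangian structures from variational symmetries}\label{sect-sym}

We now start from a Lagrangian $\Lambda\in\cB$ in the $n$ variables $x$, whose Euler-Lagrange equations need not be evolutionary. Let $\cJ\subset\cB$ be the ideal generated by the derivatives $\D_I\E(\Lambda)$, with $I$ spatial. We call $\Lambda$ \emph{normal} if the components of these derivatives form part of a global coordinate system for $\cB$. We call $Q_i\in\cB^m$ a \emph{variational symmetry} if $\E(\partial_i\Lambda)=0$. In that case
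\[
\partial_i\E(\Lambda)+\ell_i^*\E(\Lambda)=\E(\partial_i\Lambda)=0,
\]
so $\partial_i$ preserves $\cJ$.

\begin{thm}\label{thm-sym}
Let $Q_{n+1},\dots,Q_N$ be variational symmetries of $\Lambda$. Assume that either
\begin{enumerate}[\rm(i)]
\item the $\partial_i$ commute, or
\item the $\partial_i$ commute modulo $\cJ$, and $\Lambda$ is normal.
\end{enumerate}
Then there is an $n$-form $\cL$, whose coefficient of $\d x$ is $\Lambda$, and whose critical fields are exactly the solutions of
\begin{equation}\label{extended}
\E(\Lambda)=0,\qquad u_{t_i}=Q_i\quad(i=n+1,\dots,N).
\end{equation}
On solutions, $\d\cL$ equals a form that does not depend on the solution. In the non-autonomous setting this form can be taken to be zero.
\end{thm}

Case (i) makes no assumption on $\Lambda$, so it includes singular Lagrangians and gauge theories. It settles the extension problem left open in \cite{SNC}.

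\begin{proof}
Let $\cK\subset\cA$ be the differential ideal of \eqref{extended}. In each case we first construct $\cL=\Lambda\,\d x+\dots$ such that $\delta\cL$ is exact modulo $\cK\cV$, and $\d\cL$ is congruent modulo $\cK$ to a closed form $c\in\Omega^{n+1}(\cC)$.

\medskip
\emph{Case} (i). By Lemma \ref{lemma-space}, the class of $\Lambda\,\d x$ in $H_x^n(\cB/\cC)$ is invariant. By Lemma \ref{lemma-double} there is $H=\Lambda\,\d x+\dots\in\Omega^n(\cB)$ such that $c=\bd H$ has coefficients in $\cC$. Then $\delta H$ is a cocycle with coefficients in $\cW/\cJ\cW$. By Lemmas \ref{lemma-koszul} and \ref{lemma-double}, $H^n(\cW/\cJ\cW)$ embeds in $(\cB/\cJ)^m$, and the class of $\delta H$ is sent to $\E(\Lambda)$, which is zero there. So $\delta H\equiv\bd\theta$ modulo $\cJ\cW$ for some $\theta\in\Omega^{n-1}(\cW)$. By Lemma \ref{lemma-lift}, the form \eqref{lift} has the required properties.

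\medskip
\emph{Case} (ii). The $\partial_i$ commute on $\cB/\cJ$, so $\cA/\cK=\cB/\cJ$, and $\cK$ is regular by normality. Let $\bar\cV^p$ and $\cZ$ now refer to $\cK$. We claim that
\begin{equation}\label{twoline}
H_x^q(\cZ)=0\qquad\text{for }q<n-1.
\end{equation}
The argument is that of Vinogradov's two-line theorem \cite{Vin}. By normality, $\bar\cV^1$ is the quotient of the free $\bar\cA$-module on the spatial derivatives of $\delta u$ by a direct summand, which is free on the spatial derivatives of $\delta\E(\Lambda)$. Tensor with $\bar\cV^{p-1}$ over $\bar\cA$, and apply Lemma \ref{lemma-koszul} to both free modules. This gives $H_x^q(\bar\cV^{p-1}\otimes\bar\cV^1)=0$ for $q<n-1$, and the same holds for the direct summand $\bar\cV^p$, for all $p\geq1$. If $\cZ^p$ denotes the $\delta$-closed $p$-forms, then $0\to\cZ^p\to\bar\cV^p\to\cZ^{p+1}\to0$ is exact. So for $q<n-1$ the group $H_x^q(\cZ^p)$ is a quotient of $H_x^{q-1}(\cZ^{p+1})$. Induction on $q$ gives \eqref{twoline}, since $\cZ\cong\cZ^2$.

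Integration by parts gives a spatial $(n-1)$-form $\theta_0$ with coefficients in $\cW$ such that
\[
\delta\Lambda\,\d x=\E(\Lambda)\cdot\delta u\,\d x+\d_x\theta_0 .
\]
Its image $\omega_0$ in $\Omega^{n-1}(\cZ)$ is $\d_x$-closed. By Lemma \ref{lemma-space}, $\partial_i\Lambda\,\d x=\d_xF_i$ modulo $\cC$ for some $F_i$. Applying $\partial_i$ to the last display, we see that $\partial_i\theta_0-\delta F_i$ is $\d_x$-closed modulo $\cJ\cW$. By Lemma \ref{lemma-koszul} it is $\d_x$-exact modulo $\cJ\cW$. So the class of $\omega_0$ in $H_x^{n-1}(\cZ)$ is invariant.

By \eqref{twoline} and Lemma \ref{lemma-double}, $\omega_0$ extends to a cocycle in $\Omega^{n-1}(\cZ)$. Lift it to $\Theta=\theta_0+\dots\in\Omega^{n-1}(\cV)$. By \eqref{ses}, each coefficient of $\d\Theta$ is congruent modulo $\cK\cV$ to the vertical derivative of a function. For the coefficient of $\d x$ we may take this function to be $\Lambda$. These functions are the coefficients of $\cL$, and Theorem \ref{thm-regular} provides $c$.

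\medskip
In both cases $\delta\d\cL\equiv0$ modulo $\cK\cV$, so solutions of \eqref{extended} are critical. Now add the term $T$ of Proposition \ref{prop-force}, which has coefficients in $\cK^2$ and no $\d x$-component. Critical fields then satisfy $u_{t_i}=Q_i$. They satisfy $\E(\Lambda)=0$ because they are critical on the planes parallel to $x$-space.

In the non-autonomous setting, $c=\d\gamma$ for a form $\gamma$ on $\R^N$. Adding a suitable $\d(f\,\d t_2\wedge\dots\wedge\d t_n)$, we may assume that $\gamma$ has no $\d x$-component. Then $\cL-\gamma$ is closed on solutions.
\end{proof}

\begin{remark}
The sine-Gordon Lagrangian $\Lambda=\frac12u_{t_1}u_{t_2}-\cos u$ is normal. The potential modified KdV flows in the $t_1$-direction and those in the $t_2$-direction are known to be variational symmetries that commute on solutions \cite{ZS,Olver}, although the two families do not commute identically. By case (ii), any finite set of flows from both families fits into one two-form for the scalar field $u$. A structure for this two-sided hierarchy was anticipated in \cite[Section 3]{SV}. For a multiform of the sine-Gordon hierarchy in terms of Lax matrices, see \cite{CSV}.
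\end{remark}

\section{Pluri-Lagrangian structures of the KdV and PKdV hierarchies}\label{sect-kdv}

From now on we work in the autonomous setting, as in \cite{SV}. In this section $n=1$, $x=t_1$, $\D=\D_1$ and $u=v_x$. Put
\[
J_1=\D,\qquad J_2=\D^3+4u\D+2u_x .
\]
Define differential polynomials $r_k[u]$ without constant term by $r_1=u$ and $J_1r_{k+1}=J_2r_k$, so that $r_2=u_{xx}+3u^2$. The KdV and PKdV hierarchies are, respectively,
\[
u_{t_i}=\D r_i[u]\qquad\text{and}\qquad v_{t_i}=r_i[v_x],\qquad i=2,\dots,N.
\]
We use the following facts from \cite[Section 3.7]{Dickey}. The flows commute. The variational derivative of $h_k=r_{k+1}/(4k+2)$ with respect to $u$ is $r_k$. Each $r_k\D r_i$ is a total derivative, so each $h_k$ is a conserved density of all flows.

\begin{thm}\label{thm-kdv}
For $1\le d<N$, the dimension of $\Lag^d$ is as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & $d=1$ & $d=2$ & $d\geq3$\\ \hline
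{\rm PKdV} & $0$ & $2$ & $\infty$\\
{\rm KdV} & $0$ & $0$ & $\infty$
\end{tabular}
\end{center}
Up to a trivial form, every Lagrangian two-form of the PKdV hierarchy is a unique linear combination of two forms whose coefficients of $\d x\wedge\d t_i$ are, respectively,
\begin{equation}\label{twoforms}
\tfrac12v_xv_{t_i}-h_i\qquad\text{and}\qquad\big(\tfrac12v_{xxx}+v_x^2\big)v_{t_i}-h_{i+1}.
\end{equation}
\end{thm}

The first form in \eqref{twoforms} is that of \cite{SV}. The second corresponds to $J_2$, for which a two-form was constructed in \cite{VV}. The theorem allows arbitrary smooth coefficients of any order. The case $d=1$ is part of Theorem \ref{thm-main}.

\subsection{Two-forms}

The operators $J_1$ and $J_2$ are the symplectic operators of $p=\frac12v_x$ and $p=\frac12v_{xxx}+v_x^2$. They are invariant under the PKdV flows, since $J_1r_i=-\E(h_i)$ and $J_2r_i=-\E(h_{i+1})$, where $\E$ is taken with respect to $v$. To see that there are no others, the flow $t_2$ is enough. We use the method of formal symmetries \cite{MSS}. The linearization of this flow is $\ell=\D^3+6u\D$.

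\begin{lemma}\label{lemma-two}
Every skew-adjoint differential operator $J$ with coefficients in $\cB$ that satisfies
\begin{equation}\label{inv}
\partial_2(J)+\ell^*J+J\ell=0
\end{equation}
is a linear combination of $J_1$ and $J_2$.
\end{lemma}
\begin{proof}
We work with formal pseudo-differential operators. Since $\ell^*=-\D\ell\D^{-1}$, Equation \eqref{inv} is equivalent to $\partial_2(X)=[\ell,X]$ for $X=\D^{-1}J$. The solutions of this equation form an algebra, which contains all integer powers of $\cR=\D^{-1}J_2$. If a solution has leading term $a\D^k$, then the terms of order $k+2$ give $3\D(a)=0$, so $a$ is constant.

The operator $\D\cR^j$ is skew-adjoint with leading term $\D^{2j+1}$, and every nonzero skew-adjoint operator has odd order. Subtracting leading terms one after another, we obtain
\[
J=\sum_{j=-\infty}^{k}c_j\,\D\cR^j,\qquad c_j\in\R .
\]
Give $\D$ weight $1$ and $u$ weight $2$. Then $\D\cR^j$ has polynomial coefficients and is homogeneous of weight $2j+1$. So the terms of negative order cannot cancel between different $j$, and each $c_j\D\cR^j$ is a differential operator. This rules out $j<0$.

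Suppose that $\D\cR^j$ is a differential operator for some $j\geq2$. The derivation $\partial/\partial u$ of $\R[u,u_x,\dots]$ commutes with $\D$ and maps $\cR$ to $4$. Applying it $j-2$ times, we find that $\D\cR^2=J_2\D^{-1}J_2$ is a differential operator. But
\[
J_2=(\D^2+4u)\D+2u_x=\D(\D^2+4u)-2u_x,
\]
so the part of $J_2\D^{-1}J_2$ of negative order is $-4u_x\D^{-1}u_x\neq0$. Hence only $c_0$ and $c_1$ can be nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-kdv} for $d=2$]
For PKdV, combine Lemma \ref{lemma-two} with Theorem \ref{thm-main}, changing the overall sign of the forms to pass from $\d t_i\wedge\d x$ to $\d x\wedge\d t_i$.

The linearization of the second KdV flow is $\D\ell\D^{-1}$. So if $J$ is an invariant symplectic operator for KdV, then $\D J\D$ is skew-adjoint and satisfies \eqref{inv}. Thus $\D J\D=aJ_1+bJ_2$. Applying both sides to the function $1$ gives $b=0$. Then $J\D=a$, and applying this to $1$ gives $a=0$. Hence $J=0$.
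\end{proof}

\subsection{Forms of higher degree}\label{sect-higher}

Let $w$ stand for $u$ (weight $2$) or $v$ (weight $1$), and let $\d t_i$ have weight $1-2i$, so that $\bd$ preserves weights. In both hierarchies, $\partial_iw$ equals $w^{(2i-1)}$ plus nonlinear terms. Up to constant factors and total derivatives, the $h_k$ provide homogeneous conserved densities
\[
\rho_j=\big(w^{(j)}\big)^2+\text{terms of degree at least three},\qquad j\geq2 .
\]
Write $\partial_i\rho_j=\D\rho_{ji}$, where $\rho_{ji}$ has no constant term, and put $Y_j=\sum_{i=1}^N\rho_{ji}\,\d t_i$. The coefficients of $\bd Y_j$ are annihilated by $\D$ and have no constant term, so they vanish. Hence $\d Y_j\in\Omega^2(\cI)$.

For $3\le d<N$, put $\mu=\d t_3\wedge\dots\wedge\d t_{d-1}$, with $\mu=1$ if $d=3$, and
\[
\cL_{jk}=Y_j\wedge\d Y_k\wedge\mu .
\]
Then $\d\cL_{jk}=\d Y_j\wedge\d Y_k\wedge\mu$ has coefficients in $\cI^2$, so $\cL_{jk}$ is a Lagrangian $d$-form. It is of Chern-Simons type; such multiforms were introduced for the Darboux system in \cite{MNR}. Modulo $\cI\cV$ we have $\delta\cL_{jk}\equiv-\d\gamma_{jk}$, where
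\[
\gamma_{jk}=Y_j\wedge\delta Y_k\wedge\mu .
\]

\begin{proof}[Proof of Theorem \ref{thm-kdv} for $d\geq3$]
By Theorem \ref{thm-regular}, it suffices to show that the $\gamma_{jk}$ span an infinite-dimensional subspace of $H^{d-1}(\cZ)$.

We use the symbolic representation of Gelfand and Dickey \cite{GD}. The monomial $\delta w^{(a_1)}w^{(a_2)}\cdots w^{(a_s)}$ of degree $s$ is represented by $\xi_1^{a_1}\cdots\xi_s^{a_s}$, averaged over the permutations of $\xi_2,\dots,\xi_s$. The polynomial elements of $\cZ$ of degree $s$ then form the space $\cZ_s$ of polynomials symmetric in $\xi_2,\dots,\xi_s$, modulo the fully symmetric ones. In particular $\cZ_1=0$. The differential $\bd$ does not lower the degree, and its degree-preserving part is
\[
\d_0=\sum_i\pi_i\,\d t_i\wedge{},\qquad\pi_i=\xi_1^{2i-1}+\dots+\xi_s^{2i-1}.
\]

\emph{Leading terms.} The quadratic part of $Y_j$ has the symbol $(\xi_1\xi_2)^j\eta(\xi_1,\xi_2)$, where
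\[
\eta(a,b)=\sum_i\frac{a^{2i-1}+b^{2i-1}}{a+b}\,\d t_i=\eta(-a,-b).
\]
So $\gamma_{jk}$ starts in degree four. Define $\ev f=f(a,-a,b,-b)-f(b,-b,a,-a)$. This map is well defined on $\cZ_4$, and it annihilates the image of $\d_0$. The quartic symbol of $\gamma_{jk}$ is a sum over the three ways to pair the four variables. At $(a,-a,b,-b)$, two of them contribute zero, because $\eta(-a,\mp b)\wedge\eta(a,\pm b)=0$. The third shows that $\ev$ maps the quartic part of $\gamma_{jk}$ to
\begin{equation}\label{ev}
\pm\tfrac23\big(a^{2k}b^{2j}+a^{2j}b^{2k}\big)\,\eta(b,-b)\wedge\eta(a,-a)\wedge\mu .
\end{equation}
The coefficient of $\d t_1\wedge\d t_2$ in $\eta(b,-b)\wedge\eta(a,-a)$ is $3(a^2-b^2)$. So the expressions \eqref{ev} with $2\le j\le k$ are linearly independent.

\emph{Lower degrees.} For $s=2,3$, the cohomology of $\d_0$ with coefficients in $\cZ_s$ is a finitely generated graded module over the symmetric polynomials, and it is annihilated by $\pi_1$ and $\pi_2$. Modulo $\pi_1$ and $\pi_2$, the symmetric polynomials in two or three variables form a polynomial ring in one generator. Hence there is a constant $\kappa$ that bounds the dimension of these cohomology groups in every weight.

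\emph{Counting.} Fix $\sigma$. The forms $\gamma_{jk}$ with $2\le j\le k$ and $j+k=\sigma$ have the same weight, and there are $\lfloor\sigma/2\rfloor-1$ of them. Let $U$ be the space of their linear combinations $\gamma$ that are exact in $\Omega(\cZ)$, and choose primitives $\alpha$ depending linearly on $\gamma$. Replace $\alpha$ by the part of its Taylor series at $w=0$ that has the same weight as $\gamma$. This is again a primitive, and it is a polynomial $\alpha_2+\alpha_3+\dots$, where the index is the degree.

We have $\d_0\alpha_2=0$. On a subspace of $U$ of codimension at most $\kappa$ we can write $\alpha_2=\d_0\beta$, and replacing $\alpha$ by $\alpha-\bd\beta$ makes $\alpha_2$ vanish. Then $\d_0\alpha_3=0$, and we repeat this step. On the resulting subspace, of codimension at most $2\kappa$, the quartic part of $\gamma$ is $\d_0\alpha_4$. It is annihilated by $\ev$, so $\gamma=0$ by \eqref{ev}. Thus $\dim U\le2\kappa$, and
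\[
\dim\Lag^d\geq\lfloor\sigma/2\rfloor-1-2\kappa\qquad\text{for every }\sigma. \qedhere
\]
\end{proof}

\section{Relation to Hamiltonian formalism}

Let $\cL$ be a Lagrangian form of an autonomous hierarchy with $n$ space variables. By Theorem \ref{thm-regular}, $\d\cL$ is congruent modulo $\cI$ to a form $c$ with constant coefficients. Trivial forms have $c=0$, so $c$ depends only on the class of $\cL$. We call $\cL$ \emph{closed} if $c=0$.

If $\cL$ is an $(n+1)$-form with symplectic operator $J$, the Poisson bracket of the Hamiltonians in \eqref{ham} is
\[
\{\tint h_i,\tint h_j\}=\tint Q_i\cdot JQ_j,
\]
where $\int$ denotes the class modulo total $x$-derivatives. Note that $\int1\neq0$, because autonomous total derivatives vanish on constant fields.

\begin{thm}\label{thm-closed}
\begin{enumerate}[\rm(a)]
\item If $\cL$ is an $(n+1)$-form and $c_{ij}$ is the coefficient of $\d t_i\wedge\d t_j\wedge\d x$ in $c$, then $\{\int h_i,\int h_j\}=c_{ij}\int1$. In particular, closedness implies involutivity.
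\item If the hierarchy has a constant solution, then all its Lagrangian forms are closed.
\item There is a hierarchy with a class of two-forms whose Hamiltonians are in involution, but which contains no closed form.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Take $\cL$ as in Theorem \ref{thm-main}(c). Then
\[
c_{ij}\sim\partial_i(p\cdot Q_j-h_j)-\partial_j(p\cdot Q_i-h_i).
\]
The flows commute, so $\partial_i(p\cdot Q_j)-\partial_j(p\cdot Q_i)\sim-Q_i\cdot JQ_j$. By \eqref{ham} we have $\partial_jh_i-\partial_ih_j\sim2\,Q_i\cdot JQ_j$. Adding these gives the claim.

(b) The coefficients of $\d\cL$ are sums of total derivatives, so they vanish on a constant field.

(c) Take $n=1$, $m=3$, $N=4$, and let the flow $t_{\alpha+1}$ translate $u^\alpha$ at unit speed and fix the other components. The one-forms $\phi^\alpha=\d u^\alpha-\d t_{\alpha+1}$ are multiples of $\d x$ modulo $\cI$, so $\phi^1\wedge\phi^2\wedge\phi^3$ has coefficients in $\cI^2$. After expansion, every term of
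\[
\phi^1\wedge\phi^2\wedge\phi^3+\d t_2\wedge\d t_3\wedge\d t_4
\]
contains a factor $\d u^\alpha$. So this form equals $\d\cL$ for an autonomous two-form $\cL$. This $\cL$ is Lagrangian, with $c=\d t_2\wedge\d t_3\wedge\d t_4\neq0$, although all $c_{ij}$ vanish.
\end{proof}

Part (a) extends the corresponding theorem of \cite{SV} to all dimensions and all symplectic operators. By (b), all forms in Theorem \ref{thm-kdv} are closed. By (c), the equivalence of closedness and involutivity studied in \cite{V} does not extend to arbitrary hierarchies.

\section{Conclusion}

Our results show what the existence of a pluri-Lagrangian structure says about an evolutionary hierarchy. Taken literally, it says nothing beyond the commutativity of the flows. Once trivial forms are discarded, the existence of an $(n+1)$-form says exactly that the flows preserve a nonzero local symplectic operator. This property depends on the choice of variables: PKdV has two independent two-forms, and KdV has none.

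Two questions are not answered here. For the KdV and PKdV hierarchies we have shown that $\Lag^d$ is infinite-dimensional when $d\geq3$, but we have not found a basis. And Theorem \ref{thm-sym} does not cover Lagrangians that are not normal if their symmetries commute only on solutions.

\appendix

\section{Two facts about horizontal cohomology}\label{appendix}

Both lemmas are standard; see for instance \cite{Vin}. For a module $M$, let $M[\delta u]=\bigoplus M\,\delta u_I^\alpha$, with $\D_i(f\,\delta u^\alpha_I)=(\D_if)\,\delta u_I^\alpha+f\,\delta u_{Ii}^\alpha$. The first lemma holds for any set of indices $\alpha$, and we also use it with $N$ replaced by $n$.

\begin{lemma}\label{lemma-koszul}
We have $H^q(M[\delta u])=0$ for $q<N$. Each class of degree $N$ has a unique representative $\sum f_\alpha\,\delta u^\alpha\,\d t_1\wedge\dots\wedge\d t_N$.
\end{lemma}
\begin{proof}
Identify $\delta u_I^\alpha$ with $\xi^I\delta u^\alpha$. On terms of highest order $|I|$, the differential acts as the Koszul differential $\sum\xi_i\,\d t_i\wedge{}$. This is exact, except on forms of degree $N$ and order zero. By subtracting coboundaries we can therefore lower the order of a cocycle until it vanishes (if $q<N$) or has order zero (if $q=N$). For uniqueness, suppose that $\d\beta$ has order zero. Then the highest part of $\beta$ is a Koszul cocycle of degree $N-1$. So $\beta$ can be reduced to zero in the same way, and $\d\beta=0$.
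\end{proof}

\begin{lemma}\label{lemma-double}
Suppose that $H_x^q(M)=0$ for $q<r$. Then $H^q(M)=0$ for $q<r$, and taking the purely spatial part identifies $H^r(M)$ with the subspace of $H_x^r(M)$ annihilated by $\D_{n+1},\dots,\D_N$. Every spatial representative of a class in this subspace extends to a cocycle. If $r=n$, then $H^q(M)\cong H_t^{q-n}(H_x^n(M))$ for all $q$.
\end{lemma}
\begin{proof}
Filter by the number of factors $\d t_i$ with $i>n$. The spectral sequence of this finite filtration has $E_2^{p,q}=H_t^p(H_x^q(M))$. The rows $q<r$ vanish, so $E_2^{0,r}$ survives and is the only term of total degree at most $r$. If $r=n$, there is only one row. Finally, the spatial part of a cocycle can be changed by any $\d_x\beta$, by adding $\d\beta$.
\end{proof}

\end{document}
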